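# Sharp rates for estimating $L_r$-norms in Gaussian white noise: the Hölder case and the price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For non-even $r\ge1$ we determine the minimax risk of estimating $\|f\|_r$ over the Besov ball $B^s_{p,\infty}$, uniformly in $p\in[r,\infty]$. Its order is $(n\log n)^{-s/(2s+1)}\min(p,\log n)^{-1/(2s+1)}$. The case $p=\infty$ closes the logarithmic gap over Hölder balls left by Lepski, Nemirovski and Spokoiny, and shows that the previously known upper bound is not optimal. For even $r$ we determine the price of adapting to $s$. It is an explicit power of $\log n$ if $r=2$ or $p=r$, and there is no price otherwise.

## 1. Introduction

We observe
$$dY(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad x\in[0,1].$$
A different known noise level only rescales $n$. For a class $\mathcal F$ put
$$R(\hat N,\mathcal F)=\sup_{f\in\mathcal F}\big(E_f(\hat N-\|f\|_r)^2\big)^{1/2},\qquad R^*(\mathcal F)=\inf_{\hat N}R(\hat N,\mathcal F).$$
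Let $m=\lfloor s\rfloor+1$ and let $\omega_m(f,t)_p$ be the $m$-th modulus of smoothness. The Nikolskii–Besov ball is
$$B^s_p(L)=\Big\{f:\ \|f\|_p+\sup_{t>0}t^{-s}\omega_m(f,t)_p\le L\Big\}.$$
The Hölder ball $\Sigma(s,L)$ consists of the $f$ with $\|f\|_\infty\le L$ and $|f^{(l)}(x)-f^{(l)}(y)|\le L|x-y|^{s-l}$, where $l=\lceil s\rceil-1$. It is contained in $B^s_\infty(3L)$.

### Previous results

**Non-even $r$.** Over Hölder balls, Lepski, Nemirovski and Spokoiny [LNS] proved the upper bound $(n\log n)^{-s/(2s+1)}$ for $r=1$, and a lower bound that is smaller by a power of $\log n$.

Building on Cai and Low [CL], Han, Jiao and Mukherjee [HJM] proved this upper bound, adaptively in $s$, for all non-even $r$ and $r\le p\le\infty$. They proved a matching lower bound for each fixed $p<\infty$. They left the Hölder case open, and regarded their theorem as strong evidence that the upper bound is sharp there too.

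**Even $r$.** For all $p\in[r,\infty]$ the minimax rate is $n^{-s/(2s+1-1/r)}$; see [LNS, Theorem 2.3] and [HJM, Section 3.2]. For $p=r$, [HJM] argue that adaptation to $s$ costs at least a power of $\log\log n$. They also announce an upper bound with an unspecified power of $\log n$. The exact price is their second open problem. For $r=2$, a logarithmic price goes back to Efromovich and Low [EL].

Later work treats norms of densities [GL], adaptive estimation of the $L_2$-norm of a density [CGL], and tolerant testing up to logarithmic factors [KMWB]. To my knowledge, both problems of [HJM] have remained open. We solve both.

### New results

**Theorem 1.** Let $r\ge1$ not be an even integer, let $0<s\le S$ and $L>0$, and put
$$\varphi_n=\Big(\frac{L}{\min(p,\log n)}\Big)^{\frac1{2s+1}}(n\log n)^{-\frac{s}{2s+1}}.$$
There are $c,C>0$ depending only on $(r,s,S)$, and $n_0$ depending only on $(r,s,S,L)$, such that for all $n\ge n_0$ and **all** $p\in[r,\infty]$,
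$$c\,\varphi_n\le R^*(B^s_p(L))\le R(\hat N,B^s_p(L))\le C\varphi_n .$$
The estimator $\hat N$ depends only on $(n,r,p,S)$. For $p=\infty$ the same bounds hold over $\Sigma(s,L)$. In particular,
$$R^*(\Sigma(s,L))\asymp L^{\frac1{2s+1}}\;n^{-\frac{s}{2s+1}}\,(\log n)^{-\frac{s+1}{2s+1}} .$$

For fixed finite $p$ this recovers the rate of [HJM]. The Hölder rate and the dependence on $p$ are new. The Hölder rate is faster than the best previous upper bound by the factor $(\log n)^{1/(2s+1)}$.

**Theorem 2.** Let $r$ be even, $p\in[r,\infty]$ and $S>0$. Put $\vartheta(s)=s/(2s+1-1/r)$.

**(a)** If $r\ge4$ and $p>r$, a single estimator satisfies $R(\hat N,B^s_p(L))=O(n^{-\vartheta(s)})$ for all $s\in(0,S]$ and $L>0$.

**(b)** Suppose $r=2$ or $p=r$, and put $\tilde\varphi_n(s)=\big((\log n)^{1/r}/n\big)^{\vartheta(s)}$. A single estimator satisfies $R(\hat N,B^s_p(L))=O(\tilde\varphi_n(s))$ for all $s\in(0,S]$ and $L>0$. Conversely, if $R(\hat N,\{0\})=O(n^{-b})$ for some $b>\vartheta(s)$, then
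$$\liminf_{n\to\infty}R(\hat N,B^s_p(L))/\tilde\varphi_n(s)>0 .$$

The converse in (b) applies to every estimator that is within logarithmic factors of minimax for some $s'>s$. Part (a), and part (b) for $r\ge4$, are new. The case $r=2$ is the known phenomenon of [EL], included because the same proof covers it.

### The main idea

Write $f=f_j+d_{j+1}+d_{j+2}+\cdots$ for a multiresolution expansion. Earlier estimators target $\|f_j\|_r$ and pay the full truncation error. We instead consider the curve
$$z\mapsto f_j+zd_{j+1}+z^2d_{j+2}+\cdots .$$
For $|z|\le1/2$ it is observed with about the same noise as $f_j$, and at $z=1$ it equals $f$. A band-limited version of the functional is analytic along this curve, so we can extrapolate from small $z$ to $z=1$. Extrapolation of order $q$ lets us tolerate a truncation error $q$ times larger. It requires $q\lesssim p$ and inflates the variance by $e^{O(q)}$, which leads to $q\asymp\min(p,\log n)$.

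## 2. Preliminaries

Write $\|Z\|_{(k)}=(E|Z|^k)^{1/k}$. In Sections 2–4, constants depend at most on $r,s,S$ and on indicated subscripts. They never depend on $p,n,L$ or $f$.

Let $M=\lfloor S\rfloor+1$. A *cell of level $j$* is a dyadic interval of length $2^{-j}$. Let $P_j$ be the orthogonal projection onto functions that are polynomials of degree less than $M$ on each such cell. Its kernel $P_j(x,y)$ vanishes unless $x$ and $y$ share a cell. The Legendre expansion gives $|P_j(x,y)|\le M^22^j$, so $P_j$ has norm at most $M^2$ on every $L_p$. Put
$$f_j=P_jf,\qquad d_j=f_j-f_{j-1},\qquad X_j(x)=\int P_j(x,y)\,dY(y),\qquad D_j=X_j-X_{j-1}.$$
The Gaussian processes $X_j,D_{j+1},D_{j+2},\dots$ are independent, with means $f_j,d_{j+1},d_{j+2},\dots$. Their variances are known:
$$v_j(x):=\operatorname{Var}X_j(x)=P_j(x,x)/n\le M^22^j/n,\qquad \operatorname{Var}D_j=v_j-v_{j-1}.$$

**Lemma 1.** If $f\in B^s_p(L)$ and $s\le S$, then $\|f-f_j\|_p+\|d_{j+1}\|_p\le CL2^{-js}$ for all $j\ge0$.

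*Proof.* We recall the classical argument to show that $C$ does not depend on $p$. It suffices to bound $f-f_j$ for $j\ge1$, and by reflection to work on $[0,1/2]$. Let $\tau=2^{-j}/m^2$, let $U_1,\dots,U_m$ be independent and uniform on $[0,1]$, and put
$$G(x)=\sum_{l=1}^m(-1)^{l+1}\binom ml\,Ef\big(x+l\tau(U_1+\dots+U_m)\big).$$
Up to sign, $f-G$ is an average of $m$-th differences of $f$ with steps at most $2^{-j}$. Also
$$G^{(m)}=\sum_{l=1}^m(-1)^{l+1}\binom ml(l\tau)^{-m}\Delta^m_{l\tau}f,$$
with forward differences. Hence $\|f-G\|_p+2^{-jm}\|G^{(m)}\|_p\le C\omega_m(f,2^{-j})_p$ on $[0,1/2]$. Approximate $G$ on each cell by its Taylor polynomial of degree $m-1$, and use the bound on the norm of $P_j$. ∎

**Lemma 2.** Let $Z(x)$ be a centered process whose restriction to each cell of level $j$ depends only on the increments of $Y$ in that cell. Let $k\ge2$ and suppose $\|Z(x)\|_{(k)}\le w(x)$. Then for $1\le u\le2$,
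$$\Big\|\int_0^1Z\Big\|_{(k)}\le C_k2^{-j(1-1/u)}\|w\|_u .$$

*Proof.* The integrals over different cells $I$ are independent. The Marcinkiewicz–Zygmund and Minkowski inequalities give the bound $C_k\big(\sum_I(\int_Iw)^2\big)^{1/2}$. Now use $\int_Iw\le2^{-j(1-1/u)}\|w\|_{L_u(I)}$ and $\|\cdot\|_{\ell_2}\le\|\cdot\|_{\ell_u}$. ∎

**Lemma 3.** Let $a,t,V\ge0$. If $|\Phi-a^r|\le Vt(a+t)^{r-1}$, then $|\Phi_+^{1/r}-a|\le t(1+2^{r-1}V)$.

*Proof.* If $a>t$, use $|\Phi_+^{1/r}-a|\le|\Phi-a^r|/a^{r-1}$. Otherwise use $|\Phi_+^{1/r}-a|\le|\Phi-a^r|^{1/r}$. ∎

Put $\beta=1/(2S+2)$, $\mathcal J=\{j:n^\beta\le2^j\le n^2\}$ and $J=\max\mathcal J$. The next lemma is Lepski's method [Le].

**Lemma 4.** Let $N_j$, $j\in\mathcal J$, be estimators, and let $0<e_j\le Cn$ be increasing in $j$. Define
$$\hat\jmath=\min\{j\in\mathcal J:\ |N_j-N_l|\le2e_l\text{ for all }l\in\mathcal J,\ l\ge j\}.$$
Suppose that $j_*\in\mathcal J$ and that for all $j\in\mathcal J$ with $j\ge j_*$,
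$$P\big(|N_j-\|f\|_r|>e_j\big)\le Cn^{-10},\qquad \big\|N_j-\|f\|_r\big\|_{(4)}\le Ce_j .$$
Then $\big\|N_{\hat\jmath}-\|f\|_r\big\|_{(2)}\le3e_{j_*}+C/n$.

*Proof.* Outside an event of probability at most $Cn^{-9}$, we have $|N_j-\|f\|_r|\le e_j$ for all $j\ge j_*$. Then $\hat\jmath\le j_*$ and the error is at most $3e_{j_*}$. The error is always at most $2e_J+|N_J-\|f\|_r|$. So by Cauchy–Schwarz the exceptional event contributes at most $Cn\cdot n^{-9/4}$. ∎

As in [LNS], we remove Gaussian bias by adding imaginary noise. If $\eta,\xi$ are independent standard Gaussian vectors and $F$ is entire with at most exponential growth, then
$$E\,F(\eta+\mathrm i\xi)=F(0).\tag{1}$$
Indeed, the law of $\eta+\mathrm i\xi$ is invariant under multiplication by $e^{\mathrm it}$, so (1) follows from the mean value property.

Finally, fix a real even Schwartz function $\kappa$ whose Fourier transform $\hat\kappa(\omega)=\int\kappa(t)e^{-\mathrm i\omega t}dt$ takes values in $[0,1]$, equals $1$ on $[-\frac14,\frac14]$, and vanishes outside $[-\frac12,\frac12]$.

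## 3. Theorem 1: the upper bound

### 3.1 The estimator

**Lemma 5.** The function $g(w)=\int\kappa(w-t)|t|^rdt$ is entire. With $C$ depending only on $r$,
$$\big|g(y)-|y|^r\big|\le C(1+|y|)^{r-1}\qquad(y\in\mathbb R),\tag{2}$$
$$|g^{(l)}(w)|\le C(1+|w|)^{r-1}e^{|\operatorname{Im}w|}\qquad(w\in\mathbb C,\ l\ge1).\tag{3}$$

*Proof.* Integrating by parts $K$ times in the Fourier inversion formula gives, for all $l\ge0$,
$$|\kappa^{(l)}(t+\mathrm ib)|\le C_K\frac{(1+l+|b|)^K2^{-l}e^{|b|/2}}{(1+|t|)^{K}}\le C_K'\frac{e^{|b|}}{(1+|t|)^{K}} .$$
Take $K>r+1$. Then $g$ is entire, and for $l\ge 1$,
$$g^{(l)}(w)=r\int\kappa^{(l-1)}(w-t)\operatorname{sgn}(t)|t|^{r-1}dt.$$
This gives (3). For (2), use $\int\kappa=1$ and $\big||y-t|^r-|y|^r\big|\le r|t|(|y|+|t|)^{r-1}$. ∎

Fix a level $j$, a number $T>0$ and an integer $q\ge1$. For a power series $F(z)=\sum_lF_lz^l$ put
$$\Lambda F=F_0+\dots+F_{q-1}.$$
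This is the Taylor polynomial of degree $q-1$, evaluated at $z=1$. With auxiliary independent standard normal variables $\xi_\nu$, define
$$X(x,z)=X_j(x)+\sum_{\nu=1}^{q-1}z^\nu D_{j+\nu}(x),$$
$$\Xi(x,z)=\sqrt{v_j(x)}\,\xi_0+\sum_{\nu=1}^{q-1}z^\nu\sqrt{v_{j+\nu}(x)-v_{j+\nu-1}(x)}\;\xi_\nu .$$
The estimator $N_j$ is given by
$$G_x(z)=E_\xi\,g\big(TX(x,z)+\mathrm iT\Xi(x,z)\big),\qquad \Phi=\int_0^1\Lambda G_x\,dx,\qquad N_j=T^{-1}\Phi_+^{1/r}.$$
The function $G_x$ is entire. By the symmetry of $\xi$ it is real on the real axis, so $\Phi$ is real.

**Proposition 6.** Let $f\in B^s_p(L)$ with $p\ge r$. Let $q\le\lceil p/(2r)\rceil$, $1<\rho\le2$ and $k\ge2$. Put $U=T\sum_{\nu\ge1}\rho^\nu|d_{j+\nu}|$, and assume
$$\|U\|_p\le q\log\rho.\tag{4}$$
Then $T\,|N_j-\|f\|_r|\le C_0+V$, where $C_0$ depends only on $(r,S)$ and $V\ge0$ satisfies
$$\|V\|_{(k)}\le C_k\,2^{-j/(2r)}\exp\big(4q+32kM^2T^22^j/n\big).$$

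*Proof.* Constants in this proof depend only on $(r,S)$, and on $k$ where indicated. The condition on $q$ gives
$$2r(q-1)\le p,\qquad rq\le p.\tag{5}$$
The second inequality is $r\le p$ if $q=1$, and follows from the first if $q\ge2$.

Put $a=T\|f\|_r$ and $H=1+T|f|+T|f_j|$, so that $\|H\|_r\le C(1+a)$. For fixed $x$ write
$$y=Tf_j(x),\qquad h(z)=T\sum_{\nu\ge1}z^\nu d_{j+\nu}(x).$$
For almost every $x$ we have $U(x)<\infty$ and, by Lemma 1, $y+h(1)=Tf(x)$. Let $h_q$ consist of the terms of $h$ of degree less than $q$. By (1),
$$EG_x(z)=g(y+h_q(z)).\tag{6}$$

*Bias.* The functional $\Lambda$ sees only coefficients of degree less than $q$, and $h(0)=0$. So (6) gives
$$E\Lambda G_x=\sum_{l=0}^{q-1}\frac{g^{(l)}(y)}{l!}\Lambda(h^l).$$
Write $h^l=\sum_\nu c_\nu z^\nu$. Then $\sum_\nu|c_\nu|\rho^\nu\le U^l$, and hence
$$|h(1)^l-\Lambda(h^l)|\le\sum_{\nu\ge q}|c_\nu|\le\rho^{-q}U^l .$$
The left side vanishes for $l=0$. We also have $|h(1)|^q\le\rho^{-q}U^q$. Expand $g(y+h(1))$ around $y$, with Lagrange remainder of order $q$, and use (3). This gives
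$$|g(Tf(x))-E\Lambda G_x|\le CH^{r-1}\rho^{-q}\sum_{l=1}^q\frac{U^l}{l!}.$$
By Hölder's inequality and (5), $\int H^{r-1}U^l\le\|H\|_r^{r-1}\|U\|_p^l$ for $l\le q$. Together with (2) and (4), this yields
$$|E\Phi-a^r|\le C(1+a)^{r-1}\big(1+\rho^{-q}e^{\|U\|_p}\big)\le 2C(1+a)^{r-1}.\tag{7}$$

*Fluctuation.* Fix $x$ and consider the circle
$$|z|=\tau:=\frac1{2(1+U(x)/q)}.$$
This radius enters only the analysis, not the estimator. On the circle, $|h_q(z)|\le\tau U\le q$. The variable $\zeta=T(X-EX+\mathrm i\Xi)(x,z)$ has centered Gaussian real and imaginary parts, and
$$E|\zeta|^2\le2T^2\sum_{\nu\ge0}4^{-\nu}M^22^{j+\nu}/n=4M^2T^22^j/n=:\sigma^2 .$$
By (3),
$$|g(y+h_q+\zeta)-g(y+h_q)|\le C|\zeta|(H+q+|\zeta|)^{r-1}e^{q+|\zeta|}\le CH^{r-1}e^{2q+2|\zeta|}.$$
By Cauchy–Schwarz,
$$Ee^{2k|\zeta|}\le\big(Ee^{4k|\operatorname{Re}\zeta|}\,Ee^{4k|\operatorname{Im}\zeta|}\big)^{1/2}\le2e^{8k^2\sigma^2}.$$
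So (6) and Jensen's inequality give $\|G_x(z)-EG_x(z)\|_{(k)}\le CH^{r-1}e^{2q+8k\sigma^2}$ on the circle.

Apply Cauchy's formula to each Taylor coefficient, and then Minkowski's inequality. Since $\sum_{l<q}\tau^{-l}\le2\tau^{1-q}$, we obtain
$$\|\Lambda G_x-E\Lambda G_x\|_{(k)}\le w(x):=CH^{r-1}(1+U/q)^{q-1}\,2^qe^{2q+8k\sigma^2}.$$
Let $\frac1u=\frac{r-1}r+\frac1{2r}=1-\frac1{2r}$. By Hölder's inequality, (5) and (4),
$$\|H^{r-1}(1+U/q)^{q-1}\|_u\le\|H\|_r^{r-1}\,\|1+U/q\|_p^{q-1}\le C(1+a)^{r-1}2^q .$$
Lemma 2 now gives
$$\|\Phi-E\Phi\|_{(k)}\le C_k(1+a)^{r-1}2^{-j/(2r)}e^{4q+8k\sigma^2}.\tag{8}$$
The proposition follows from (7), (8) and Lemma 3 with $t=1$, taking $V=2^{r-1}|\Phi-E\Phi|/(1+a)^{r-1}$. ∎

### 3.2 Choice of parameters

Put
$$\delta=\frac\beta{8r},\qquad k=\Big\lceil\frac5\delta\Big\rceil,\qquad T_j^2=\frac{\delta\,n\log n}{32kM^22^j},\qquad q=\Big\lceil\min\Big(\frac p{2r},\frac{\delta\log n}4\Big)\Big\rceil .$$
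Then $q\asymp\min(p,\log n)$. For $j\in\mathcal J$, construct $N_j$ with $T=T_j$. Let $\hat N=N_{\hat\jmath}$ be the estimator of Lemma 4 with $e_j=(C_0+1)/T_j$. It does not depend on $s$ or $L$.

Let $f\in B^s_p(L)$ and $\rho=2^{\min(s,1)/2}$. By Lemma 1, $\|U\|_p\le C_1LT_j2^{-js}$ at level $j$. Let $j_*$ be the smallest integer with $C_1LT_j2^{-js}\le q\log\rho$. Then
$$2^{j_*(2s+1)}\asymp L^2q^{-2}n\log n,\qquad e_{j_*}\asymp\varphi_n .$$
Since $1\le q\le C\log n$, we have $j_*\in\mathcal J$ for $n\ge n_0$, uniformly in $p$.

For $j\in\mathcal J$ with $j\ge j_*$, Proposition 6 applies and gives
$$\|V\|_{(k)}\le Cn^{-4\delta}n^{\delta}n^\delta=Cn^{-2\delta}.$$
Hence $P(V>1)\le Cn^{-10}$ and $\|V\|_{(4)}\le C$. Lemma 4 gives $R(\hat N,B^s_p(L))\le C\varphi_n$. The bound over $\Sigma(s,L)$ follows by inclusion. ∎

## 4. Theorem 1: the lower bound

We use two product priors, as in [LNS, CL, HJM]. Our priors are explicit, and their $q$-th moments are at most $(Cq)^q$. This is what gives the sharp dependence on $p$.

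### 4.1 A submodel

Fix $\psi\in C_c^\infty(0,1)$ with $\|\psi\|_2=1$. For $a>0$ and $\theta\in\mathbb R^N$ put
$$f_\theta(x)=a\sum_{\nu=0}^{N-1}\theta_\nu\psi(Nx-\nu),\qquad |\theta|_p=\Big(\frac1N\sum_\nu|\theta_\nu|^p\Big)^{1/p},$$
with the maximum for $p=\infty$. Then $\|f_\theta^{(l)}\|_p=aN^l\|\psi^{(l)}\|_p|\theta|_p$. Since $\omega_m(f,t)_p\le\min(2^m\|f\|_p,\,t^m\|f^{(m)}\|_p)$, it follows that
$$f_\theta\in B^s_p(CaN^s|\theta|_p),\qquad \|f_\theta\|_r=a\|\psi\|_r|\theta|_r .\tag{9}$$
The same derivative bounds give $f_\theta\in\Sigma(s,CaN^s|\theta|_\infty)$, so the argument for $p=\infty$ also covers Hölder balls.

In this submodel, the statistics $(N/a)\int\psi(Nx-\nu)\,dY(x)$ are sufficient. They are independent, with laws
$$\mathcal N(\theta_\nu,\sigma^2),\qquad\sigma^2=N/(na^2).\tag{10}$$

### 4.2 The priors

Let $q=\lceil\min(p,\log n)\rceil$ and
$$\kappa_q(t)=\kappa(t)\Big(\frac{\sin(t/(8q))}{t/(8q)}\Big)^q .$$
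Then $\hat\kappa_q$ is the convolution of $\hat\kappa$ with $q$ uniform laws on $[-\frac1{8q},\frac1{8q}]$. This is the classical construction of cutoffs by repeated convolution, associated with Ehrenpreis and Hörmander.

It follows that $0\le\hat\kappa_q\le1$ and $|\hat\kappa_q'|\le C$. Moreover, $\hat\kappa_q=1$ on $[-\frac18,\frac18]$ and $\hat\kappa_q=0$ outside $[-1,1]$. In particular, $\int\kappa_q=1$ and all higher moments of $\kappa_q$ vanish. Directly from the definition,
$$|\kappa_q|\le|\kappa|,\qquad |t|^q|\kappa_q(t)|\le(8q)^q|\kappa(t)|.$$

Let $A=\int\kappa_q^+=1+\int\kappa_q^-$, so that $1\le A\le\int|\kappa|$. Define the probability measures
$$\mu_1=A^{-1}\kappa_q^+(t)\,dt,\qquad\mu_0=A^{-1}\big(\delta_0+\kappa_q^-(t)\,dt\big).$$
They have the following three properties, with constants independent of $q$.

**Moments.** For $i=0,1$, the bounds on $\kappa_q$ give
$$\int|t|^{2r}d\mu_i\le C,\qquad\int|t|^qd\mu_i\le(Cq)^q.\tag{11}$$

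**Separation.** Let
$$F(t)=\cos t-\sum_{0\le2l<r}\frac{(-1)^lt^{2l}}{(2l)!}.$$
This Taylor remainder has constant sign. Because $r$ is not even, $c_r=\int_0^\infty F(\omega)\omega^{-r-1}d\omega$ is finite and nonzero. By scaling, $c_r|t|^r=\int_0^\infty F(\omega t)\omega^{-r-1}d\omega$. Integrating against $\kappa_q$ and using Fubini's theorem, we get
$$c_r\int|t|^r\kappa_q(t)\,dt=\int_0^\infty(\hat\kappa_q(\omega)-1)\,\omega^{-r-1}d\omega\le-\frac1r .$$
So the numbers $b_i=(\int|t|^rd\mu_i)^{1/r}$ satisfy $|b_1^r-b_0^r|\ge c$. They are bounded by (11), and hence
$$|b_1-b_0|\ge c.\tag{12}$$

**Indistinguishability.** Let $\sigma\ge1$, and let $h$ be the density of $(\mu_1-\mu_0)*\mathcal N(0,\sigma^2)$. Its Fourier transform $\hat h=A^{-1}(\hat\kappa_q-1)e^{-\sigma^2\omega^2/2}$ vanishes on $[-\frac18,\frac18]$. By Cauchy–Schwarz and Plancherel,
$$\|h\|_{L_1(\mathbb R)}\le C\big(\|\hat h\|_{L_2(\mathbb R)}+\|\hat h'\|_{L_2(\mathbb R)}\big)\le Ce^{-\sigma^2/256}.\tag{13}$$

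### 4.3 Conclusion

Let $N\le n$ and $a=(N/(512\,n\log n))^{1/2}$, so that $\sigma^2=512\log n$. Draw $\theta$ from $\mu_i^{\otimes N}$. By (10) and (13), the two marginal laws of the data are within $CNn^{-2}\le C/n$ in total variation.

We claim that $|\theta|_p\le e|\theta|_q$. This is clear if $p\le q$. Otherwise $q\ge\log n$, and $|\theta|_\infty\le N^{1/q}|\theta|_q\le e|\theta|_q$. So by (11), Markov's inequality and (9),
$$f_\theta\in B^s_p(C'aN^sq)\quad\text{with probability at least }0.9 .$$
Choose $N$ as the largest integer with $C'aN^sq\le L$. Then
$$N^{2s+1}\asymp L^2q^{-2}n\log n,\qquad a\asymp\varphi_n .$$
Uniformly in $p$, we have $N\to\infty$, and $N\le n$ for large $n$.

Put $\Delta=a\|\psi\|_r|b_1-b_0|$, which is at least $c\varphi_n$ by (12). By (11) and Chebyshev's inequality, $|\theta|_r\to b_i$ in probability, uniformly in $q$. So for large $n$, with probability at least $0.8$,
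$$f_\theta\in B^s_p(L)\quad\text{and}\quad\big|\|f_\theta\|_r-a\|\psi\|_rb_i\big|\le\Delta/4 .$$

Suppose an estimator had maximal risk at most $\Delta/16$. At every $f$ in the class, its error would be less than $\Delta/4$ with probability at least $15/16$. Choosing the nearer of the two numbers $a\|\psi\|_rb_i$ would then identify $i$ with probability at least $3/4$ under each prior. This contradicts the total variation bound. Hence $R^*\ge\Delta/16\ge c\varphi_n$, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Now $r$ is even, and constants may also depend on $p$ and $L$. Put
$$\gamma=\tfrac12(1-1/r),\qquad t_j=n^{-1/2}2^{\gamma j}.$$

### 5.1 Estimation at one level

Let $(Z,h)$ be either $(X_j,f_j)$ or $(D_j,d_j)$, and let $v(x)=\operatorname{Var}Z(x)$. Following [LNS], define
$$Q_r(Z)=\Big(\int_0^1E_\xi\big(Z(x)+\mathrm i\sqrt{v(x)}\,\xi\big)^rdx\Big)_+^{1/r}.$$

**Lemma 7.** We have $|Q_r(Z)-\|h\|_r|\le t_jV$, where $\|V\|_{(k)}\le C_k$ for every $k\ge2$. If $j\in\mathcal J$, then also
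$$P\big(V>C_2(\log n)^{1/(2r)}\big)\le Cn^{-10}.$$
The constants depend only on $(r,S)$ and, for $C_k$, on $k$.

*Proof.* Put $\lambda=(2^j/n)^{1/2}$, so that $t_j=\lambda2^{-j/(2r)}$. For $1\le l\le r$, let $H_l=E_\xi(Z-h+\mathrm i\sqrt v\,\xi)^l$. This process is centered by (1), and $\|H_l(x)\|_{(k)}\le C_k\lambda^l$. The integral $\Phi$ in the definition of $Q_r$ satisfies
$$\Phi-\|h\|_r^r=\sum_{l=1}^r\binom rl\int h^{r-l}H_l .$$
Write $\int h^{r-l}H_l=\|h\|_r^{r-l}t_j^l\,\Gamma_l$, with $\Gamma_l=0$ if $h=0$ and $l<r$. Apply Lemma 2 with $1-1/u=\min(l/r,1/2)$. Since $u(r-l)\le r$, this gives
$$\|\Gamma_l\|_{(k)}\le C_k2^{-j\min(l,\,r-l)/(2r)}.\tag{14}$$
With $\Gamma=\max_l|\Gamma_l|^{1/l}$,
$$|\Phi-\|h\|_r^r|\le(\|h\|_r+t_j\Gamma)^r-\|h\|_r^r\le r\,t_j\Gamma\,(\|h\|_r+t_j\Gamma)^{r-1}.$$
Lemma 3 gives the first assertion with $V=(1+2^{r-1}r)\Gamma$.

Now let $K=2^j\ge n^\beta$. For $l<r$, (14) with $k$ large gives $P(|\Gamma_l|>1)\le Cn^{-10}$. For $l=r$ we have $\Gamma_r=K^{-1/2}\sum_I\zeta_I$, where the $K$ variables $\zeta_I=K\lambda^{-r}\int_IH_r$ are independent and centered, with $\|\zeta_I\|_{(k)}\le C_k$ for all $k$.

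Replace $\zeta_I$ by $\zeta_I1\{|\zeta_I|\le K^{1/4}\}$. This changes the sum with probability at most $C_kK^{1-k/4}$, which is at most $Cn^{-10}$ for $k$ large. By the third moment bound, it shifts the mean of $\Gamma_r$ by $O(1)$. Bernstein's inequality bounds the probability that the normalized truncated sum deviates from its mean by more than $x$ by
$$2\exp\big(-cx^2/(1+xK^{-1/4})\big).$$
Taking $x$ to be a large multiple of $\sqrt{\log n}$ completes the proof. ∎

### 5.2 Part (a)

Let $r\ge4$ and $p>r$, so that $3/8\le\gamma<1/2$. The idea is that a bound on $\|d_j\|_p$ prevents $\|d_j\|_r$ from being large unless $\|d_j\|_2$ is also fairly large. The latter norm can be estimated much more accurately.

Define $\alpha\in(0,1)$ by $1/r=\alpha/2+(1-\alpha)/p$, and put $\varepsilon=\alpha/(4(S+1))$. For $1\le j\le J$ let
$$A_j=\|d_j\|_r,\quad B_j=\|d_j\|_2,\quad\hat A_j=Q_r(D_j),\quad\hat B_j=Q_2(D_j),\quad u_j=t_j2^{-j/8}.$$
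Call level $j$ *active* if
$$\hat A_j^{\,1-\varepsilon}(\hat B_j+u_j)^\varepsilon>t_j .$$
Let $\hat\jmath$ be the largest active level, or $0$ if there is none. The estimator is $\hat N=Q_r(X_{\hat\jmath})$.

Apply Lemma 7 with the exponents $r$ and $2$, noting that $n^{-1/2}2^{j/4}\le u_j$. We obtain variables $V_j\ge1$ with $\|V_j\|_{(k)}\le C_k$ for all $k$, such that
$$|Q_r(X_j)-\|f_j\|_r|\le t_jV_j,\qquad|\hat A_j-A_j|\le t_jV_j,\qquad|\hat B_j-B_j|\le u_jV_j .$$
The first of these also holds for $j=0$.

Let $f\in B^s_p(L)$. Let $j_*$ be the smallest integer with $L2^{-js}\le t_j$, and put $t_*=t_{j_*}$. Then $t_*\asymp n^{-\vartheta(s)}$, and $1\le j_*\le J$ for large $n$.

The error of $\hat N$ is at most $t_{\hat\jmath}V_{\hat\jmath}+\|f-f_{\hat\jmath}\|_r$. All levels above $\hat\jmath$ are inactive. So by Lemma 1,
$$|\hat N-\|f\|_r|\le Ct_*+\sum_{j=0}^{j_*}t_jV_j+\sum_{j=j_*+1}^Jt_jV_j1\{j\text{ active}\}+\sum_{j=1}^{j_*}A_j1\{j\text{ inactive}\}.\tag{15}$$
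The first sum has $\|\cdot\|_{(2)}$-norm at most $Ct_*$, because $t_j$ grows geometrically. We prove the same bound for the other two sums.

*Active levels $j=j_*+\nu$.* Here $B_j\le A_j\le Ct_*=Ct_j2^{-\gamma\nu}$. Since $j\ge\nu$,
$$\hat A_j\le Ct_jV_j,\qquad\hat B_j+u_j\le Ct_j2^{-\nu/8}V_j .$$
If $j$ is active, it follows that $V_j\ge c2^{\varepsilon\nu/8}$. Hence
$$t_jV_j1\{j\text{ active}\}\le Ct_j2^{-\nu}V_j^{1+8/\varepsilon}\le Ct_*2^{-\nu/2}V_j^{1+8/\varepsilon}.$$
The $\|\cdot\|_{(2)}$-norms of these terms sum to at most $Ct_*$.

*Inactive levels $j=j_*-\nu$.* We first show that
$$A_j^{1-\varepsilon}B_j^\varepsilon\le2t_jV_j.\tag{16}$$
If $A_j\le2t_jV_j$, this follows from $B_j\le A_j$. Otherwise $A_j\le2\hat A_j$. Since also $B_j\le(\hat B_j+u_j)V_j$, inactivity gives (16).

Put $\eta=\varepsilon(1-\alpha)/\alpha$, so that $\eta\le1$ and $s\eta\le1/4$. The interpolation inequality $A_j\le B_j^\alpha\|d_j\|_p^{1-\alpha}$ and (16) give
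$$A_j^{1+\eta}=A_j^{1-\varepsilon}A_j^{\varepsilon/\alpha}\le2t_jV_j\|d_j\|_p^\eta .$$
Now $t_j=t_*2^{-\gamma\nu}$ and $\|d_j\|_p\le Ct_*2^{s\nu}$. Since $\gamma-s\eta\ge1/8$, we get $(A_j/t_*)^{1+\eta}\le CV_j2^{-\nu/8}$. Therefore
$$A_j1\{j\text{ inactive}\}\le Ct_*2^{-\nu/16}V_j .$$
The $\|\cdot\|_{(2)}$-norms of these terms also sum to at most $Ct_*$. By (15), the risk is $O(t_*)$. ∎

### 5.3 Part (b)

*Upper bound.* Apply Lemma 4 with $N_j=Q_r(X_j)$ and $e_j=(C_2+1)t_j(\log n)^{1/(2r)}$. Let $j_*$ be the first level at which the bound $CL2^{-js}$ of Lemma 1 is at most $t_j(\log n)^{1/(2r)}$. Then
$$2^{j_*(2s+1-1/r)}\asymp n/(\log n)^{1/r}.$$
So $j_*\in\mathcal J$ for large $n$, and $e_{j_*}\asymp\tilde\varphi_n(s)$. Lemmas 1 and 7 verify the hypotheses of Lemma 4.

*Lower bound.* We combine the random-sign priors of minimax testing [IS] with a change of measure, as in [EL]. Fix $0<\lambda<b-\vartheta(s)$, and put $w=(\lambda\log n/N)^{1/2}$.

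In the submodel (9)–(10), let the $\theta_\nu$ be independent. Each equals $+1$ or $-1$ with probability $\pi/2$ apiece, and $0$ otherwise. Choose
$$(\pi,\sigma^{-2})=(w,1)\ \text{ if }p=r,\qquad(\pi,\sigma^{-2})=(1,w)\ \text{ if }r=2<p .$$
Since $a=\sigma^{-1}\sqrt{N/n}$, in both cases
$$\pi\sigma^{-2}=w,\qquad a\pi^{1/p}=a\pi^{1/r}=\sqrt{N/n}\;w^{1/r}=:\Delta .$$
Take $N$ to be the largest integer with $N^s\Delta\le c_1L$, where $c_1$ is a small constant. Then $\Delta\asymp\tilde\varphi_n(s)$, $w\to0$ and $N\pi\to\infty$.

With probability tending to one, the fraction of nonzero $\theta_\nu$ lies in $[\pi/2,2\pi]$. On that event, (9) gives $f_\theta\in B^s_p(L)$ and $\|f_\theta\|_r\ge2c_2\Delta$ for some constant $c_2>0$.

Let $\bar P$ be the marginal law of the data, and let $P^0$ be the law under $f=0$. Using $\cosh x-1\le x^2$ on $[0,1]$,
$$\int\Big(\frac{d\bar P}{dP^0}\Big)^2dP^0=\Big(1+\pi^2\big(\cosh(\sigma^{-2})-1\big)\Big)^N\le e^{Nw^2}=n^\lambda .$$
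By the Cauchy–Schwarz and Markov inequalities,
$$\bar P(\hat N\ge c_2\Delta)\le n^{\lambda/2}P^0(\hat N\ge c_2\Delta)^{1/2}\le Cn^{\lambda/2-b}/\Delta\to0 .$$
So with joint probability tending to one, $f_\theta\in B^s_p(L)$ and $|\hat N-\|f_\theta\|_r|\ge c_2\Delta$. Hence $R(\hat N,B^s_p(L))\ge(c_2-o(1))\Delta$. This proves Theorem 2. ∎
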